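\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\widetilde B}
\newcommand{\Nv}{\mathbb N[v^{\pm1}]}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum positivity, one prime at a time]{Positivity for skew-symmetrizable quantum cluster algebras, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
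We prove positivity of quantum Laurent expansions in arbitrary rank, with arbitrary coefficients and quantization, under an arithmetic condition which is local along the mutation sequence. Call an index active between its first and its last mutation. The condition is that the symmetrizers of the indices active at any one step differ by powers of a single prime. The prime may change from step to step, and each symmetrizer may first be replaced by any multiple which divides its row of the symmetrized exchange matrix. In particular, the positivity conjecture holds in all seeds for a class which contains all skew-symmetric matrices, all matrices from orbifolds, and a positive integer multiple of every skew-symmetrizable matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every cluster variable of a cluster algebra is a Laurent polynomial in every cluster \cite{FZ}, and its coefficients are non-negative \cite{LS,GHKK}. Berenstein and Zelevinsky \cite{BZ} defined quantum cluster algebras and extended the Laurent phenomenon to them. The positivity conjecture for quantum cluster algebras predicts that the coefficients lie in $\N[q^{\pm1/2}]$.

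\medskip

For skew-symmetric exchange matrices, the conjecture was proved by Kimura and Qin \cite{KQ} in the acyclic case and by Davison \cite{D} in general. Davison and Mandel \cite{DMa} extended this to theta functions. Less is known for skew-symmetrizable matrices. Rank two is due to Rupel \cite{Ru}. Huang \cite{H1} proved the conjecture for unpunctured orbifolds with orbifold points of weight $2$, using perfect matchings of snake graphs, and later for all orbifolds \cite{H2}. Tang \cite{T1} recently treated rank three, relying on a theorem for mutation-acyclic matrices announced there. He also proved positivity of the rank two quantum greedy elements when one symmetrizer divides the other \cite{T2}.

\medskip

We show that the only property of an orbifold needed for positivity is that the ratios of its symmetrizers are powers of $2$. We then weaken this property in three ways. Let $B$ be the exchange matrix and $D=\operatorname{diag}(d_i)$ its symmetrizer.
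\begin{enumerate}[$(1)$]
\item The number $2$ may be replaced by any prime.
\item The condition is needed only for indices which are \emph{active} at the same step of the mutation sequence, that is, which occur both at or before and at or after that step. Different steps may use different primes.
\item Each $d_i$ may be replaced by any multiple of it which divides the $i$-th row of $DB$.
\end{enumerate}
This is Theorem \ref{main}. By (1) and (3), the conjecture holds in all seeds for a large class of matrices, with no assumption on rank, acyclicity or mutation type (Corollary \ref{allseeds}). By (2), we also obtain positivity along sequences involving any number of primes, for matrices outside this class (Corollary \ref{interlace} and Example \ref{example}).

We do not prove the full conjecture. The main remaining case is that of sequences in which different primes interlace. Remark \ref{limit} explains where the argument stops.

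\medskip

The proof uses the wall-crossing formalism of \cite{KS,GHKK}. As in \cite{DMa}, positivity of walls is reduced to the reordering of two quantum dilogarithms. For this step we use an idea of Tang \cite{T2}: split one dilogarithm into several, prove Schur positivity in the resulting variables, and divide by a quantum integer. To iterate it we need the statement for both bosonic and fermionic factors. We deduce this from an equivariant case of cohomological integrality \cite{E,DMe}, of which we give an elementary proof. To change the prime, we let the set of mutable directions vary along the sequence, adding each index at its first occurrence and deleting it after its last. For commutative theta functions, the effect of unfreezing an index is studied in \cite{CMMM}.

\medskip

Section \ref{pre} contains the background, and the results are stated in Section \ref{results}. Sections \ref{two} and \ref{walls} prepare the proofs. Theorem \ref{special} is proved in Section \ref{proof1}, and Theorem \ref{main} in Section \ref{proof2}.

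\medskip

Throughout, $v=q^{1/2}$, $[x]_+=\max(x,0)$ and $[1,n]=\{1,\dots,n\}$. We write $[X^a]Z$ for the coefficient of $X^a$ in $Z$.

\section{Preliminaries on quantum cluster algebras}\label{pre}

\subsection{Quantum cluster algebras}

We follow \cite{BZ}. Fix $n\le m$. A \emph{compatible pair} consists of an $m\times n$ integer matrix $\B=(b_{ij})$ and a skew-symmetric $m\times m$ integer matrix $\Lambda$ with $\B^t\Lambda=(D\;\;0)$, where $D=\operatorname{diag}(d_1,\dots,d_n)$ and $d_i>0$. Then $\B$ has rank $n$, and $DB$ is skew-symmetric, where $B$ is the upper $n\times n$ block. We write $b_k$ for the $k$-th column of $\B$.

A \emph{quantum seed} $t$ carries a compatible pair and a quantum torus $\mathcal T(t)$. The torus has a $\Z[v^{\pm1}]$-basis $X^a$, $a\in\Z^m$, with $X^aX^{a'}=v^{\Lambda(a,a')}X^{a+a'}$. The \emph{mutation} $\mu_k$, $k\in[1,n]$, replaces $X_k=X^{e_k}$ by
$$X_k'=X^{-e_k+[b_k]_+}+X^{-e_k+[-b_k]_+}.$$
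It replaces $b_{ij}$ by $-b_{ij}$ if $k\in\{i,j\}$, and by $b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ otherwise. It does not change $D$. The \emph{quantum cluster monomials} of $t$ are the $X^a$ with $a_1,\dots,a_n\ge0$. By the quantum Laurent phenomenon \cite[Corollary 5.2]{BZ}, they lie in $\mathcal T(t')$ for every seed $t'$ obtained from $t$ by mutations. An element of $\mathcal T(t')$ is \emph{positive in $t'$} if its coefficients lie in $\Nv$.

\begin{Conjecture}[Positivity conjecture]\label{conj}
Every quantum cluster monomial is positive in every seed.
\end{Conjecture}

\subsection{Quantum dilogarithms}

For $\alpha,\beta\in\Z^n$ and $a\in\R^m$ put
$$Y^\alpha=X^{\B\alpha},\qquad \pr{\alpha,a}=\Lambda(\B\alpha,a)=\sum_{i=1}^nd_i\alpha_ia_i,\qquad \omega(\alpha,\beta)=\pr{\alpha,\B\beta}=\alpha^tDB\beta .$$
Let $\Bbbk=\Q[v^{\pm1},(1-v^h)^{-1}:h\ge1]\subset\Q((v))$. For an integer $\delta\ge1$ let
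$$E_\delta(U)=\prod_{j\ge0}(1+v^{\delta(2j+1)}U)=\exp\sum_{h\ge1}\frac{(-1)^{h-1}U^h}{h(v^{-\delta h}-v^{\delta h})}\in\Bbbk[[U]].$$
Sorting $j$ modulo $r$ gives
\begin{equation}\label{split}
E_\delta(U)=\prod_{s=0}^{r-1}E_{r\delta}(v^{\delta(2s-r+1)}U).
\end{equation}
If $U$ is a scalar multiple of $Y^\alpha$ and $\pr{\alpha,a}=\delta l$ with $l\in\Z$, then
\begin{equation}\label{conjug}
E_\delta(U)^{-1}X^aE_\delta(U)=X^a\frac{E_\delta(U)}{E_\delta(v^{2\delta l}U)}
=X^a\cdot\begin{cases}\prod_{j=0}^{l-1}(1+v^{\delta(2j+1)}U),&l\ge0,\\[2pt] \prod_{j=l}^{-1}(1+v^{\delta(2j+1)}U)^{-1},&l\le0.\end{cases}
\end{equation}

Mutation is a conjugation of this kind, as in \cite{FG}. Let $t'=\mu_k(t)$ and $E=E_{d_k}(Y^{e_k})$. Let $\varphi$ be the automorphism of $\Z^m$ with $\varphi(e_k)=-e_k+[-b_k]_+$ and $\varphi(e_i)=e_i$ for $i\ne k$. By \eqref{conjug}, the monomial of $t'$ with exponent $a$ is $EX^{\varphi(a)}E^{-1}$. We use $\varphi$ to identify the lattices of $t'$ and $t$; this respects the forms. An element with expansion $Z$ in $t$ then has expansion
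\begin{equation}\label{mut}
Z'=E^{-1}ZE
\end{equation}
in $t'$. The columns of the mutated matrix become $\B e_j'$, where
\begin{equation}\label{cvec}
e_k'=-e_k,\qquad e_j'=e_j+[b_{kj}]_+e_k\quad(j\ne k).
\end{equation}

\subsection{Factorizations}\label{fact}

Let $\mathcal G$ be the group of series $1+\sum_{0\ne\alpha\in\N^n}c_\alpha Y^\alpha$ with $c_\alpha\in\Bbbk$. The \emph{degree} of $\alpha$ is $\sum\alpha_i$. For $\theta\in\R^m$, induction on the degree shows that every $A\in\mathcal G$ factors uniquely as
$$A=A^-_\theta A^0_\theta A^+_\theta,$$
where the non-constant terms of the three factors have $\pr{\alpha,\theta}<0$, $=0$ and $>0$, respectively. Fix $\theta,\eta$ and $K$. By uniqueness, for small $\epsilon>0$ we have
\begin{equation}\label{refine}
A^-_{\theta+\epsilon\eta}\equiv A^-_\theta\,(A^0_\theta)^-_\eta,\qquad A^0_{\theta+\epsilon\eta}\equiv(A^0_\theta)^0_\eta
\end{equation}
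modulo terms of degree greater than $K$.

Call $A$ \emph{regular} if the coefficients of $\log A$ have at most simple poles at $v=1$. Such logarithms form a graded Lie algebra, because $[Y^\alpha,Y^\beta]$ vanishes at $v=1$. So the regular elements form a subgroup, and the three factors of a regular element are regular.

\begin{Lemma}\label{additive}
Fix $\alpha$. The map $A\mapsto[Y^\alpha]\log A$ is additive on the subgroup of series involving only classes $\beta$ with $\omega(\beta,\alpha)=0$.
\end{Lemma}

\begin{proof}
If two such classes satisfy $\beta+\beta'=\alpha$, then $\omega(\beta,\beta')=0$. So no commutator in the Baker--Campbell--Hausdorff formula contributes to $Y^\alpha$.
\end{proof}

\section{Positivity of the quantum Laurent expansions}\label{results}

In this section we state the main theorem and derive its consequences. The coefficients and the quantization are arbitrary.

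\begin{Definition}
\begin{enumerate}[$(1)$]
\item An \emph{inflation} of $D$ is a tuple of positive integers $\hat d_1,\dots,\hat d_n$ such that $d_i\mid\hat d_i$ and $\hat d_i\mid d_ib_{ij}$ for all $i,j\in[1,n]$. By the mutation rule, this does not depend on the seed. The \emph{trivial} inflation is $\hat d_i=d_i$.
\item Fix an inflation. Given a seed $t$ and $J\subset[1,n]$, join $i,j\in J$ by an edge if $b_{ij}(t)\ne0$. We call $J$ \emph{good at $t$} if for every connected component $C$ of this graph there is a prime $p$ with $\hat d_i/\hat d_j\in p^{\Z}$ for all $i,j\in C$.
\item For a sequence $(i_1,\dots,i_N)$ in $[1,n]$, the \emph{active set} at step $s$ is
$$J_s=\{i_1,\dots,i_s\}\cap\{i_s,\dots,i_N\}.$$
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{main}
Let $t_0$ be any quantum seed and let $t_s=\mu_{i_s}(t_{s-1})$ for $s\in[1,N]$. Suppose that, for some inflation, $J_s$ is good at $t_{s-1}$ for every $s$. Then every quantum cluster monomial of $t_0$ is positive in $t_N$.
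\end{Theorem}

We shall deduce it from the following special case.

\begin{Theorem}\label{special}
Theorem \ref{main} holds for the trivial inflation.
\end{Theorem}

Products of positive elements are positive. So in both theorems it suffices to treat the mutable cluster variables of $t_0$.

\begin{Corollary}\label{allseeds}
Conjecture \ref{conj} holds in each of the following cases.
\begin{enumerate}[$(1)$]
\item All ratios $d_i/d_j$ are powers of one prime.
\item The rows of $DB$ are non-zero, and the ratios of their greatest common divisors are powers of one prime.
\item For some prime $p$, all entries of $DB$ are divisible by the prime-to-$p$ part $L$ of $\operatorname{lcm}(d_1,\dots,d_n)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $\hat d_i$ to be $d_i$, $\gcd_j(d_ib_{ij})$ and $\operatorname{lcm}(d_i,L)$, respectively. Then every subset of $[1,n]$ is good at every seed.
\end{proof}

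Case (1) contains the skew-symmetric case \cite{D}. With the prime $2$ it contains the positivity theorems of \cite{H1,H2}, since the arcs of an orbifold have weights $\frac12$, $1$ or $2$. Case (2) contains all non-zero matrices of rank two. Case (3) applies to $LB$ for every skew-symmetrizable $B$.

\begin{Corollary}\label{interlace}
Suppose that each $d_i$ is $1$ or a prime power, where the prime may depend on $i$. Suppose that $(i_1,\dots,i_N)$ has no subsequence $(i,j,i)$ with $d_i,d_j>1$ coprime. Then every quantum cluster monomial of $t_0$ is positive in $t_N$.
\end{Corollary}

\begin{proof}
If $i\ne j$ are active at the same step, then $(i,j,i)$ or $(j,i,j)$ is a subsequence. So the $d_i$ with $i\in J_s$ are powers of one prime.
\end{proof}

\begin{Example}\label{example}
Let $a,b>1$ be coprime prime powers, and let
$$B=\begin{pmatrix}0&a&0&-b\\-1&0&1&0\\0&-a&0&b\\1&0&-1&0\end{pmatrix},\qquad D=\operatorname{diag}(1,a,1,b).$$
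Matrices of this shape appear in \cite{LZ} as examples without a global unfolding. The only inflation is the trivial one, and Corollary \ref{allseeds} does not apply. Start at any seed of the mutation class, mutate along an arbitrary word in $1,2,3$, and then along an arbitrary word in $1,3,4$. By Corollary \ref{interlace}, the cluster variables of the first seed are positive in the last one.
\end{Example}

\section{Reordering two quantum dilogarithms}\label{two}

\begin{Definition}
An \emph{elementary factor} of \emph{class} $\alpha\in\N^n\setminus\{0\}$ and \emph{weight} $\delta$ is an element $E_\delta(\varepsilon v^jY^\alpha)^\varepsilon$, where $\varepsilon=\pm1$, $j\in\Z$, and $\delta\mid d_i\alpha_i$ for all $i$.
\end{Definition}

The weight divides $\pr{\alpha,a}$ for all $a\in\Z^m$. So \eqref{conjug} gives the following.

\begin{Lemma}\label{action}
Let $F$ be an elementary factor of class $\alpha$. Then $F^{-1}X^aF$ has coefficients in $\Nv$ if $\pr{\alpha,a}\ge0$, and $FX^aF^{-1}$ has coefficients in $\Nv$ if $\pr{\alpha,a}\le0$.
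\end{Lemma}

The aim of this section is the next proposition. The basic case of two initial walls, both with $\varepsilon=1$, is treated in \cite{T2}.

\begin{Proposition}\label{reorder}
Let $F_1,F_2$ be elementary factors of classes $\alpha_1,\alpha_2$ and weights $\delta_1,\delta_2$. Suppose that $\omega(\alpha_1,\alpha_2)<0$ and $\delta_2\in\delta_1p^\Z$ for a prime $p$. Then $F_1F_2=F_2WF_1$, where $W$ is an ordered product of elementary factors, finitely many of each class. Their classes have the form $x\alpha_1+y\alpha_2$ with integers $x,y\ge1$, and their weights lie in $\delta_1p^\Z$.
\end{Proposition}

\subsection{Two decompositions of a polynomial ring}

Fix $\kappa\ge1$. A \emph{coloured set} is a non-empty finite set $I=I_1\sqcup I_2$, and its subsets inherit the colouring. Its \emph{slope} is $\mu(I)=|I_2|/|I|$. The group $S_I=S_{I_1}\times S_{I_2}$ acts on $R_I=\Q[z_i:i\in I]$, which we grade by $\deg z_i=1$. For disjoint $A,C\subset I$, and for an ordered set partition $\pi=(A^1,\dots,A^l)$ of $I$, put
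$$e(A,C)=\prod_{j\in A_2,\ i\in C_1}(z_i-z_j)^\kappa,\qquad e_\pi=\prod_{r<s}e(A^r,A^s),\qquad N_\pi=\deg e_\pi .$$
Define
$$H_I=R_I/\big(e(A,I\setminus A):\ \mu(A)>\mu(I)\big).$$
Let $u_I$ be the average of the $z_i$, and let $H_I^0\subset H_I$ be the subalgebra generated by their differences. The relations involve only differences, so $H_I=H_I^0\otimes\Q[u_I]$.

Put $H_\pi=\bigotimes_{A\in\pi}H_A$, and let $\rho_\pi:R_I\to H_\pi$ be the projection. The \emph{$u$-degree} on $H_\pi$ is the total degree in the variables $u_A$, $A\in\pi$. We shall use two observations.
\begin{enumerate}[$(a)$]
\item If $\mu(C\cap A)>\mu(A)$ for a block $A$ of $\pi$ meeting $C$, then $\rho_\pi(e(C,I\setminus C))=0$. Indeed, $e(C\cap A,A\setminus C)$ divides $e(C,I\setminus C)$.
\item The part of $\rho_\pi(e_\pi)$ of top $u$-degree is $\Delta_\pi=\prod_{r<s}(u_{A^s}-u_{A^r})^{\kappa|A^r_2||A^s_1|}$. So multiplication by $\rho_\pi(e_\pi)$ is injective on $H_\pi$.
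\end{enumerate}

The first lemma is a form of the Harder--Narasimhan recursion; compare \cite{Re,FR}. In the direct sums below, $S_I$ permutes the summands.

\begin{Lemma}\label{HN}
As graded $S_I$-modules, $R_I\cong\bigoplus_\pi e_\pi H_\pi$, where $\pi$ runs over the ordered partitions of $I$ with strictly decreasing slopes.
\end{Lemma}

\begin{proof}
For an ordered partition $\pi$, let $P_\pi$ be the piecewise linear function on $[0,|I|]$ through the origin and the points $(|C|,|C_2|)$, where $C$ runs over the initial unions of blocks. Call its integral the \emph{area} of $\pi$. Let $R^{\ge x}$ be the sum of the ideals $e_\pi R_I$ for $\pi$ with decreasing slopes and area at least $x$, and define $R^{>x}$ similarly. This is a finite $S_I$-stable filtration of $R_I$. We claim that multiplication by the $e_\pi$ gives an isomorphism
$$\bigoplus_{\operatorname{area}(\pi)=x}H_\pi\longrightarrow R^{\ge x}/R^{>x}.$$

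Let $A$ be a subset of a block $A^r$ with $\mu(A)>\mu(A^r)$. Then $e_\pi e(A,A^r\setminus A)=e_{\pi'}$, where $\pi'$ refines $\pi$ and has larger area. Merging consecutive blocks of $\pi'$ gives a partition $\pi''$ with decreasing slopes such that $P_{\pi''}$ is the least concave majorant of $P_{\pi'}$. Since $e_{\pi''}$ divides $e_{\pi'}$, we get $e_{\pi'}\in R^{>x}$. So the map is well defined, and it is clearly onto.

Let $\pi,\sigma$ have decreasing slopes, and suppose $\rho_\pi(e_\sigma)\ne0$. By $(a)$, every initial union $C$ of $\sigma$ satisfies
$$|C_2|\le\sum_{A\in\pi}\mu(A)|C\cap A|\le P_\pi(|C|).$$
By concavity, $P_\sigma\le P_\pi$. If the area of $\sigma$ is at least that of $\pi$, then $P_\sigma=P_\pi$. At a corner of $P_\pi$, the second inequality is an equality only if $C$ is an initial union of $\pi$. So $\sigma=\pi$. Applying $\rho_\pi$ and using $(b)$ now proves injectivity. The lemma follows by complete reducibility.
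\end{proof}

Call $A\subset I$ \emph{balanced} if $\mu(A)=\mu(I)$. For the rest of this subsection, partitions are unordered and have balanced blocks, and $|\pi|$ is the number of blocks. For balanced $A,C$ we have $|A_2||C_1|=|C_2||A_1|$. So $N_\pi$ and $\pm\Delta_\pi$ do not depend on an order of the blocks.

By $(a)$, $\rho_\pi$ factors through $H_I$. For $f\in H_I$, let $\deg_\pi f$ be the $u$-degree of $\rho_\pi(f)$, with $\deg 0=-\infty$. Put
$$\ell_\pi(f)=2(\deg_\pi f-N_\pi)+|\pi|,\qquad G_I=\{f\in H_I^0:\ \ell_\pi(f)\le0\text{ whenever }|\pi|\ge2\}.$$
Then $G_I$ is a graded $S_I$-module. The next lemma is an equivariant case of cohomological integrality. The filtration in its proof is modelled on the perverse filtration of \cite{DMe}, and is defined by growth conditions of the kind used for shuffle algebras.

\begin{Lemma}\label{integrality}
As graded $S_I$-modules, $H_I\cong\bigoplus_\pi\Delta_\pi\bigotimes_{A\in\pi}G_A[u_A]$.
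\end{Lemma}

\begin{proof}
For $j\ge1$ and $0\le k\le|I|$, let $F_{j,k}$ be the space of $f\in H_I$ with $\ell_\pi(f)\le j$ for all $\pi$, and $\ell_\pi(f)<j$ whenever $|\pi|>k$. We have $F_{j+1,0}=F_{j,|I|}$, and the one-block partition shows that $F_{1,0}=0$. So these spaces form an exhaustive filtration by graded submodules.

For $f\in F_{j,k}$ and $|\pi|=k$, let $L_\pi(f)$ be the part of $\rho_\pi(f)$ of $u$-degree $N_\pi+(j-k)/2$. The map $(L_\pi)_{|\pi|=k}$ is graded and equivariant, and its kernel is $F_{j,k-1}$. It suffices to show that its image is
\begin{equation}\label{image}
\bigoplus_{|\pi|=k}\Delta_\pi\cdot\Big(\bigotimes_{A\in\pi}G_A\Big)\otimes\Q[u_A:A\in\pi]_{(j-k)/2}.
\end{equation}

\emph{The image is contained in \eqref{image}.} Let $\sigma$ be obtained from $\pi$ by subdividing one block $A$ according to a partition $\nu$ with $|\nu|\ge2$. The variables $u_C$, $C\in\nu$, are related to $u_A$ and their own differences by a linear change of coordinates, and $\rho_\nu(H_A^0)$ involves only the differences. Also $N_\sigma=N_\pi+N_\nu$. Let $g\in H_A^0$ be a coefficient of $L_\pi(f)$, with respect to the monomials in the $u$'s and bases of the other tensor factors. Then
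$$j>\ell_\sigma(f)\ge j+\ell_\nu(g)-1 .$$
So $g\in G_A$. Hence $L_\pi(f)$ has coefficients in $\bigotimes_A G_A$.

Next let $\sigma$ be obtained from $\pi$ by merging two blocks $A,C$. Put $N=\kappa|A_2||C_1|$, so that $N_\sigma=N_\pi-N$. Write $\rho_\pi(f)$ in terms of $u_A-u_C$ and the $u$-variables of $\sigma$. Its degree in the latter is at most
$$\deg_\sigma f\le N_\pi-N+(j-k+1)/2 .$$
So $u_A-u_C$ has exponent at least $N-\frac12$, hence at least $N$, in every monomial of $L_\pi(f)$. Thus $\Delta_\pi$ divides $L_\pi(f)$.

\emph{The image contains \eqref{image}.} For any order of the blocks of $\pi$, multiplication by $e_\pi$ induces a map $H_\pi\to H_I$. Indeed, if $A\subset A^r$ and $\mu(A)>\mu(I)$, then $e_\pi e(A,A^r\setminus A)$ is divisible by $e(C,I\setminus C)$ for $C=A^1\cup\dots\cup A^{r-1}\cup A$. Take $g_A\in G_A$ and $h\in\Q[u_A:A\in\pi]$ homogeneous of degree $(j-k)/2$, and put
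$$f=e_\pi\,h\prod_{A\in\pi}g_A\in H_I .$$

Let $\sigma$ be a partition with $\rho_\sigma(f)\ne0$. Apply $(a)$ to $\sigma$ and the initial unions of $\pi$, which are balanced. It follows that all blocks of the common refinement $\nu$ of $\pi$ and $\sigma$ are balanced. Write $e_\pi=e'e''$, where $e'$ collects the factors whose two variables lie in the same block of $\sigma$. Then $\deg e''=N_\pi-(N_\nu-N_\sigma)$. As above, multiplication by $e'$ induces a map $H_\nu\to H_\sigma$. It does not raise the degree in the $u$-variables of $\sigma$. Therefore
$$\deg_\sigma f\le N_\pi-N_\nu+N_\sigma+\frac{j-k}2+\sum_{A\in\pi}\deg_{\nu|A}g_A .$$
Since $N_\nu=N_\pi+\sum_AN_{\nu|A}$, this reads
$$\ell_\sigma(f)\le j+\sum_{A\in\pi}\big(\ell_{\nu|A}(g_A)-1\big)+\big(|\sigma|-|\nu|\big).$$
Every bracket is at most $0$, and they can all vanish only if $\pi=\nu=\sigma$. So $f\in F_{j,k}$, and $L_\sigma(f)=0$ for $\sigma\ne\pi$. Finally, $L_\pi(f)=\Delta_\pi h\prod g_A$ by $(b)$.
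\end{proof}

\subsection{Division by a quantum integer}

Write $[r]=(w^{-r}-w^r)/(w^{-1}-w)$. The following lemma is in \cite[Section 2]{T2}; arguments of this type go back at least to \cite{Ha}.

\begin{Lemma}\label{division}
Let $S(w)$ be the trace of $\operatorname{diag}(w^{1-r},w^{3-r},\dots,w^{r-1})$ on a finite-dimensional polynomial representation of $GL_r$ which is homogeneous of degree $l$. Let $c=\gcd(l,r)$. Then $S(w)[c]/[r]\in\N[w^{\pm1}]$.
\end{Lemma}

\begin{proof}
Suppose $\zeta^{2r}=1\ne\zeta^{2c}$. At $w=\zeta$ the matrix is conjugate to $\zeta^2$ times itself. So $S(\zeta)=\zeta^{2l}S(\zeta)$, and hence $S(\zeta)=0$. Thus $S[c]/[r]$ is a Laurent polynomial, and it is invariant under $w\mapsto w^{-1}$. Since $S$ is a character of $SL_2$, it is a sum $\sum_i[n_i]$ with $n_i\ge1$. Then
$$S[c]/[r]=[c]\sum_i(w^{-n_i}-w^{n_i})(w^r+w^{3r}+\cdots).$$
All the negative terms have positive degree, because $c\le r$. So the coefficients in degrees $\le0$ are non-negative, and symmetry gives the rest.
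\end{proof}

\subsection{Proof of Proposition \ref{reorder}}

Write $F_i=E_{\delta_i}(\varepsilon_iv^{j_i}Y^{\alpha_i})^{\varepsilon_i}$. Put
$$\delta=\max(\delta_1,\delta_2),\qquad r_i=\delta/\delta_i,\qquad\tau=v^\delta,\qquad U^{(x,y)}=v^{xj_1+yj_2}Y^{x\alpha_1+y\alpha_2}.$$
Both weights divide $\omega(\alpha_1,\alpha_2)$, so $\omega(\alpha_1,\alpha_2)=-\kappa\delta$ with an integer $\kappa\ge1$.

Let $V_i$ be a graded vector space with character $\sum_{s=0}^{r_i-1}v^{\delta_i(2s-r_i+1)}$. For a coloured set $I$ put $V_I=V_1^{\otimes I_1}\otimes V_2^{\otimes I_2}\otimes\chi$. Here $\chi$ is the character of $S_I$ which restricts to the sign of $S_{I_i}$ if $\varepsilon_i=1$, and to the trivial character if $\varepsilon_i=-1$. For a graded $S_I$-module $M$, with $(x,y)=(|I_1|,|I_2|)$, define
$$\{M\}=\tau^{x+y-\kappa xy}\sum_j\tau^{2j}\operatorname{ch}\big((M_j\otimes V_I)^{S_I}\big)\,U^{(x,y)} .$$
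We have $U^{(x,y)}U^{(x',y')}=\tau^{\kappa(yx'-xy')}U^{(x+x',y+y')}$. Hence, if $I=A\sqcup C$, then $\{M_A\}\{M_C\}=\{M\}$ for the module $M$ induced from $e(A,C)\,M_A\otimes M_C$.

By \eqref{split}, $F_i$ is the generating series of the exterior powers (if $\varepsilon_i=1$) or the symmetric powers (if $\varepsilon_i=-1$) of $V_i\otimes\Q[z]$, where $z^j$ has character $\tau^{2j+1}$. Thus $F_1F_2=1+\sum_I\{R_I\}$, with one coloured set $I$ for each pair $(x,y)$. Lemma \ref{HN} gives
$$F_1F_2=\prod_{\mu\text{ decreasing}}W_\mu,\qquad W_\mu=1+\sum_{\mu(I)=\mu}\{H_I\}.$$
Here $W_1=F_2$ and $W_0=F_1$.

Fix $0<\mu<1$ and apply Lemma \ref{integrality}. Exchanging two blocks of type $(x,y)$ acts on $\Delta_\pi\otimes\chi$ by a sign which depends only on $(x,y)$. So the blocks of each type contribute an exterior or a symmetric algebra. Write $\{G_I\}=\tau\,\Omega_{x,y}\,U^{(x,y)}$ with $\Omega_{x,y}\in\N((v))$. We obtain
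\begin{equation}\label{Wmu}
W_\mu=\prod_{(x,y)}\prod_{j}\big(1+\varepsilon_{x,y}v^jU^{(x,y)}\big)^{\varepsilon_{x,y}c_{x,y,j}},\qquad
\sum_jc_{x,y,j}v^j=\frac{\Omega_{x,y}}{\tau^{-1}-\tau},
\end{equation}
for some signs $\varepsilon_{x,y}$, where $(x,y)$ runs over the pairs of slope $\mu$.

We claim that $\Omega_{x,y}$ is a Laurent polynomial. For a suitable $\theta$ we have $W_\mu=(F_1F_2)^0_\theta$, so $W_\mu$ is a regular element of $\mathcal G$. Taking logarithms in \eqref{Wmu} and using induction on $x+y$, we see that $\Omega_{x,y}$ lies in $\Bbbk$ and has no pole at $v=1$. Its expansion therefore converges for $0<v<1$ and stays bounded as $v\to1$. The coefficients are non-negative integers, so only finitely many are non-zero.

Let $i$ be a colour with the smaller weight, and put $r=r_i$, $l=|I_i|$ and $c=\gcd(l,r)$. The space attached to the other colour has character $1$. Each $((G_I)_j\otimes V_I)^{S_I}$ is a polynomial representation of $GL(V_i)$ of degree $l$. Lemma \ref{division}, with $w=v^{\delta_i}$, gives
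$$\frac{\Omega_{x,y}}{\tau^{-1}-\tau}=\frac{Q}{v^{-c\delta_i}-v^{c\delta_i}},\qquad Q\in\Nv .$$
So the factor of \eqref{Wmu} indexed by $(x,y)$ is a finite product of elements $E_{c\delta_i}(\varepsilon v^jU^{(x,y)})^\varepsilon$. The number $c\delta_i$ divides both $l\delta_i$ and $\delta$, hence it divides $d_h(x\alpha_1+y\alpha_2)_h$ for all $h$. So these elements are elementary factors. Finally, $c$ divides $r$, which is a power of $p$. \qed

\begin{Remark}\label{limit}
The hypothesis on the weights cannot be dropped. If $(\delta_1,\delta_2)=(2,3)$ and $\omega(\alpha_1,\alpha_2)=-6$, the coefficient of $U^{(1,1)}$ in $F_2^{-1}F_1F_2F_1^{-1}$ is
$$\frac{v^{-2}-1+v^2}{v^{-1}-v}.$$
For these weights, some greedy elements and theta functions are known not to be positive \cite{LLRZ,CFM}. So the general case of Conjecture \ref{conj} cannot follow from positivity of the individual walls.
\end{Remark}

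\section{Wall-crossing for a subset of the directions}\label{walls}

In this section and the next, ``good'' refers to the trivial inflation.

\subsection{The cones $\mathcal P(t,J)$}

Fix a seed $t$ and $J\subset[1,n]$, and let $N_J=\N^J\setminus\{0\}$. For $A\in\mathcal G$ put
$$\gamma_\alpha(A)=[Y^\alpha]\log A^0_{\B\alpha}.$$
This equals $[Y^\alpha]\log A$ plus an expression in the coefficients of lower degree. So there is a unique $A_J\in\mathcal G$, involving only classes in $N_J$, such that
\begin{equation}\label{initial}
\sum_{\alpha\in N_J}\gamma_\alpha(A_J)Y^\alpha=\sum_{j\in J}\log E_{d_j}(Y^{e_j}).
\end{equation}
The recursion can be solved among regular elements, so $A_J$ is regular. This is the description of a scattering diagram by its initial data, as in \cite{KS} and \cite[Section 1.2]{GHKK}.

For $Z\in\mathcal T(t)$ and $\theta\in\R^m$ put
$$Z^J_\theta=\big((A_J)^-_\theta\big)^{-1}\,Z\,(A_J)^-_\theta .$$
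In particular, $Z^J_0=Z$. Each coefficient of $Z^J_\theta$ depends on $(A_J)^-_\theta$ only up to some degree $K$, which is independent of $\theta$.

\begin{Definition}
Let $\mathcal P(t,J)$ be the set of $Z\in\mathcal T(t)$ such that $Z^J_\theta$ has coefficients in $\Nv$ for every $\theta$.
\end{Definition}

The elements of $\mathcal P(t,J)$ are positive in $t$, and the converse holds if $J=\emptyset$.

\begin{Lemma}\label{restrict}
Let $J'\subset J$. Then $(A_{J'})^-_\theta$ is obtained from $(A_J)^-_\theta$ by deleting the terms with classes in $N_J\setminus N_{J'}$. Every coefficient of $Z^{J'}_\theta$ is a coefficient of $Z^J_{\theta'}$ for some $\theta'$. In particular, $\mathcal P(t,J)\subset\mathcal P(t,J')$.
\end{Lemma}

\begin{proof}
The deletion is a homomorphism which commutes with the factorizations, so it sends $A_J$ to $A_{J'}$. For the second statement, obtain $\theta'$ from $\theta$ by making the coordinates in $J\setminus J'$ large and positive. Up to a given degree, $(A_J)^-_{\theta'}$ then involves only classes in $N_{J'}$, and so agrees with $(A_{J'})^-_\theta$.
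\end{proof}

We need one result from the commutative theory.

\begin{Theorem}[{\cite[Theorems 1.13, 3.5 and 4.9]{GHKK}}]\label{classical}
Let $Z$ be a quantum cluster variable. For all $t$, $J$ and $\theta$, the coefficients of $Z^J_\theta$ have non-negative values at $v=1$.
\end{Theorem}

We explain the translation. By Lemma \ref{restrict} we may take $J=[1,n]$, and by \eqref{refine} we may take $\theta$ generic. Conjugation by a regular element specializes at $v=1$, and the conjugation \eqref{conjug} by $E_{d_j}(Y^{e_j})$ becomes $x^a\mapsto x^a(1+x^{b_j})^{a_j}$. By \eqref{initial} and \cite[Theorem 1.21]{GHKK}, the map $Z\mapsto Z^J_\theta$ becomes the path-ordered product of the cluster scattering diagram from the positive chamber to $\theta$. The cited theorems say that a cluster variable is a theta function, that path-ordered products move the base point of a theta function, and that theta functions have non-negative coefficients at every generic base point.

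\subsection{Invariance under mutation}

The next proposition is a quantum form of \cite[Theorem 1.24]{GHKK}; see also \cite{DMa}. It does not require $J$ to be good.

\begin{Proposition}\label{invariance}
Let $k\in J$, $t'=\mu_k(t)$ and $Z\in\mathcal P(t,J)\cap\mathcal T(t')$. Then $Z\in\mathcal P(t',J)$.
\end{Proposition}

\begin{proof}
We use the identification in \eqref{mut} and \eqref{cvec}. Put $E=E_{d_k}(Y^{e_k})$ and $E'=E_{d_k}(Y^{-e_k})$. The map $T(a)=a+a_kb_k$ preserves $\Lambda$, so it acts on the torus. By \eqref{conjug}, conjugation by $E$ followed by conjugation by $E'$ multiplies $X^a$ by two rational functions of $Y^{e_k}$, whose product is $v^{d_ka_k^2}Y^{a_ke_k}$. Hence
\begin{equation}\label{shear}
E'^{-1}(E^{-1}fE)E'=T(f)
\end{equation}
whenever $f$ and $E^{-1}fE$ are Laurent polynomials.

Call $\alpha\in\Z^J$ \emph{transverse} if its coordinates $\alpha_j$, $j\ne k$, are non-negative and not all zero. Their sum is the \emph{height} of $\alpha$. Put
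$$l_\pm(\alpha)=\sum_j[\pm b_{kj}]_+\alpha_j,\qquad l(\alpha)=l_+(\alpha)-l_-(\alpha)=(\B\alpha)_k .$$
Then $T(Y^\alpha)=Y^{\alpha+l(\alpha)e_k}$. Let $\mathfrak h_\pm$ be the non-unital algebra of series in the $Y^\alpha$ with $\alpha$ transverse and $0\le\alpha_k\le l_\pm(\alpha)$. There are finitely many such $\alpha$ of each height. Let $\Gamma$ be the set of classes occurring in both algebras.

\emph{Step 1: $A_J=PE=EQ$ with $P\in1+\mathfrak h_-$ and $Q\in1+\mathfrak h_+$.} For $\alpha\in\Gamma$ put $f_\alpha=Y^\alpha$ if $l(\alpha)\ge0$, and $f_\alpha=EY^\alpha E^{-1}$ otherwise. By \eqref{conjug}, $f_\alpha\in\mathfrak h_-$ and $E^{-1}f_\alpha E\in\mathfrak h_+$. Let $P=1+\sum_\Gamma c_\alpha f_\alpha$ with unknown coefficients $c_\alpha$, and let $Q=E^{-1}PE$. For transverse $\alpha\in N_J$ we have
\begin{equation}\label{gam}
\gamma_\alpha(PE)=\gamma_\alpha(P)\ \text{ if }l(\alpha)\ge0,\qquad
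\gamma_\alpha(EQ)=\gamma_\alpha(Q)\ \text{ if }l(\alpha)\le0 .
\end{equation}
Indeed, if $l(\alpha)\ne0$, then $E$ is absorbed in an outer factor at $\theta=\B\alpha$. If $l(\alpha)=0$, the middle factors are $P^0_\theta E$ and $EQ^0_\theta$, and Lemma \ref{additive} applies.

By \eqref{gam}, $\gamma_\alpha(PE)=0$ for transverse $\alpha\notin\Gamma$. For $\alpha\in\Gamma$, it equals $c_\alpha$ plus an expression in the $c_\beta$ of smaller height. The positive multiples of $e_j$, $j\ne k$, lie in $\Gamma$, and \eqref{initial} holds automatically on the multiples of $e_k$. So we can choose the $c_\alpha$ so that $PE$ satisfies \eqref{initial}.

\emph{Step 2: the element attached to $(t',J)$ is $A'=QE'$.} The classes occurring in $Q$ and $E'$ are non-negative combinations of the $e_j'$. By \eqref{shear}, $A'=E'\,T(P)$. The argument for \eqref{gam} gives, for transverse $\alpha$,
$$\gamma_\alpha(A')=\gamma_\alpha(Q)\ \text{ if }l(\alpha)\le0,\qquad
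\gamma_\alpha(A')=\gamma_{\alpha-l(\alpha)e_k}(P)\ \text{ if }l(\alpha)\ge0 .$$
So $\gamma_\alpha(A')=0$ unless $\alpha=he_j'$, and then it equals $\gamma_{he_j}(A_J)$. On the multiples of $e_k'$, the element $A'$ agrees with $E'$. This is \eqref{initial} for $t'$.

\emph{Step 3.} Let $Z'=E^{-1}ZE$, and compute $Z'^J_\theta$ with $A'$. If $\theta_k<0$, then $(A_J)^-_\theta=EQ^-_\theta$ and $(A')^-_\theta=Q^-_\theta$. So $Z'^J_\theta=Z^J_\theta$. If $\theta_k>0$, then $(A_J)^-_\theta=P^-_\theta$ and $(A')^-_{T\theta}=E'\,T(P^-_\theta)$. So $Z'^J_{T\theta}=T(Z^J_\theta)$ by \eqref{shear}. Finally, the case $\theta_k=0$ reduces to the first one by \eqref{refine}, applied with a vector $\eta$ that pairs positively with all $e_j'$.
\end{proof}

\subsection{Positivity of the walls}

In this subsection $J$ is good at $t$, and $A=A_J$. For each connected component $C$ of $J$ fix a prime $p$ as in the definition. Call an elementary factor \emph{admissible} if its class is supported in one component $C$ and its weight lies in $d_ip^\Z$ for $i\in C$. Two admissible factors with $\omega(\alpha_1,\alpha_2)<0$ belong to the same component. So Proposition \ref{reorder} applies to them, and produces admissible factors.

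For $\theta\in\R^m$, let $\theta^\perp=\{\beta\in\Z^J:\pr{\beta,\theta}=0\}$.

\begin{Proposition}\label{wallpos}
If $\theta^\perp$ has rank one, then up to any degree $K$ the element $A^0_\theta$ is a finite product of admissible factors with classes in $\theta^\perp$.
\end{Proposition}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial, and we compute modulo terms of degree greater than $K$. We may assume that $\theta^\perp$ contains some $\alpha\in N_J$. Put $\theta_s=\theta+s\B\alpha$ for $s\ge0$. By \eqref{refine}, Lemma \ref{additive} and \eqref{initial}, $A^0_{\theta_s}$ is $1$ or some $E_{d_j}(Y^{e_j})$ for large $s$.

The elements $\beta\in\theta_s^\perp$ with $\omega(\beta,\alpha)=0$ lie in $\theta^\perp$. So either $\theta_s^\perp=\theta^\perp$, or $\theta_s^\perp$ has rank two and $\omega$ is non-degenerate on it. As $s$ decreases, $A^0_{\theta_s}$ changes only at finitely many values $s_0>0$ of the second kind. We show that the assertion passes from $s_0+\epsilon$ to $s_0-\epsilon$.

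Order the rays of $\theta_{s_0}^\perp\cap N_J$ by declaring $\beta<\beta'$ if $\omega(\beta,\beta')>0$. The element $M=A^0_{\theta_{s_0}}$ factors uniquely as a product of series supported on these rays in decreasing order, and also in increasing order. By \eqref{refine}, the factor on the ray of $\beta$ is $A^0_{\theta_{s_0}+\epsilon\B\beta}$ in the first factorization, and $A^0_{\theta_{s_0}-\epsilon\B\beta}$ in the second. For generic $\epsilon$, the annihilators of these points have rank one.

Consider the decreasing factorization. Its factor on the ray of $\alpha$ is a product of admissible factors by assumption. By induction on $K$, the same holds on the other rays, up to terms of degree $K$. Those terms are central and do not affect the ray of $\alpha$, so we may discard them. We are left with a finite word in admissible factors.

We now sort this word, as in \cite{N}. Whenever two adjacent factors $F_1F_2$ have strictly decreasing rays, replace them by $F_2WF_1$ using Proposition \ref{reorder}, and drop the factors of degree greater than $K$. Let $\iota_h$ be the number of pairs in the word which are in strictly decreasing order and whose larger degree is $h$. A step in which the larger degree of $F_1,F_2$ is $h$ lowers $\iota_h$ by one and does not change $\iota_1,\dots,\iota_{h-1}$. So $(\iota_1,\dots,\iota_K)$ decreases lexicographically, and the process stops. The result is the increasing factorization, and its factor on the ray of $\alpha$ is a product of admissible factors.
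\end{proof}

Write $a'\prec a$ if $a-a'\in\B N_J$. The following lemma is the recursion underlying broken lines.

\begin{Lemma}\label{recursion}
Let $Z\in\mathcal T(t)$, $a\in\Z^m$ and $\theta\in\R^m$. Then $[X^a]Z^J_\theta-[X^a]Z^J_a$ is a finite $\Nv$-linear combination of coefficients $[X^{a'}]Z^J_{\theta'}$ with $a'\prec a$.
\end{Lemma}

\begin{proof}
We compute up to a sufficiently large degree. Adding a small vector with positive coordinates to $\theta$ does not change $A^-_\theta$, so we may assume $\theta^\perp=0$. Put $\theta_s=\theta+sa$.

For large $s$, \eqref{refine} gives $A^-_{\theta_s}=A^-_aM$, where $M$ involves only classes $\alpha$ with $\pr{\alpha,a}=0$. For such a class, $Y^\alpha$ commutes with $X^{a-\B\alpha}$, so no commutator with $\log M$ contains the monomial $X^a$. Hence $[X^a]Z^J_{\theta_s}=[X^a]Z^J_a$ for large $s$.

As $s$ decreases to $0$, $A^-_{\theta_s}$ changes at finitely many values $s_0$. At each of them, $\theta_{s_0}^\perp$ has rank one and contains some $\alpha\in N_J$ with $\pr{\alpha,a}\ne0$. Put $W=A^0_{\theta_{s_0}}$. The series $f=Z^J_{\theta_s}$ is replaced by $W^{-1}fW$ if $\pr{\alpha,a}>0$, and by $WfW^{-1}$ otherwise. The new coefficient of $X^a$ is the old one plus contributions from monomials $X^{a'}$ with $a'\prec a$ and $a-a'\in\Q\B\alpha$. These satisfy $\pr{\alpha,a'}=\pr{\alpha,a}$. By Proposition \ref{wallpos} and Lemma \ref{action}, they enter with multiplicities in $\Nv$.
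\end{proof}

\section{Proof of Theorem \ref{special}}\label{proof1}

The next lemma allows us to add a direction in which no mutation has yet been made. Its hypothesis says nothing about the indices that were deleted earlier, and this is why the prime can change.

\begin{Lemma}\label{extend}
Let $J$ be good at $t$, and let $k\in J$. Let $Z\in\mathcal P(t,J\setminus\{k\})$ be a quantum cluster variable whose exponents in $t$ lie in one coset $\Sigma$ of $\sum_{j\ne k}\Z b_j$. Then $Z\in\mathcal P(t,J)$.
\end{Lemma}

\begin{proof}
All the series $Z^J_\theta$ are supported in $\operatorname{supp}Z+\B\N^J$, and every element of this set has finitely many predecessors in it. We prove by induction on $a$ that $[X^a]Z^J_\theta\in\Nv$ for all $\theta$.

Suppose $a\in\Sigma$. Since $\B$ has full rank, the terms of $A_J$ with $\alpha_k>0$ do not contribute to $X^a$. By Lemma \ref{restrict}, $[X^a]Z^J_\theta=[X^a]Z^{J\setminus\{k\}}_\theta\in\Nv$.

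Suppose $a\notin\Sigma$. Lemma \ref{recursion} with $\theta=0$ and the induction hypothesis give
$$0=[X^a]Z=[X^a]Z^J_a+c,\qquad c\in\Nv .$$
By Theorem \ref{classical}, the first summand is non-negative at $v=1$. So $c(1)=0$. This forces $c=0$, and hence $[X^a]Z^J_a=0$. Lemma \ref{recursion} now gives $[X^a]Z^J_\theta\in\Nv$ for every $\theta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{special}.}
Let $Z$ be a cluster variable of $t_0$, and put $J_0=\emptyset$. We show by induction that $Z\in\mathcal P(t_s,J_s)$. This is clear for $s=0$.

Let $s\ge1$ and $k=i_s$. If $k$ occurs before step $s$, then $J_s\subset J_{s-1}$, and $Z\in\mathcal P(t_{s-1},J_s)$ by Lemma \ref{restrict}.

Otherwise we still have $J_s\setminus\{k\}\subset J_{s-1}$, so $Z\in\mathcal P(t_{s-1},J_s\setminus\{k\})$. By \eqref{cvec}, a mutation in a direction other than $k$ preserves the lattice $\sum_{j\ne k}\Z b_j$. By \eqref{mut}, it also preserves the property that the exponents of $Z$ lie in one coset of this lattice. This property holds in $t_0$, hence in $t_{s-1}$. So Lemma \ref{extend} gives $Z\in\mathcal P(t_{s-1},J_s)$.

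In both cases $k\in J_s$. The quantum Laurent phenomenon and Proposition \ref{invariance} give $Z\in\mathcal P(t_s,J_s)$. For $s=N$ this implies that $Z$ is positive in $t_N$. \qed

\section{Proof of Theorem \ref{main}}\label{proof2}

Put $r_i=\hat d_i/d_i$. We replace the index $i$ by $r_i$ indices with symmetrizer $\hat d_i$, apply Theorem \ref{special}, and recombine the new indices by \eqref{split}.

\subsection{The enlarged matrix}

Let $\widehat B$ be indexed by the pairs $(i,x)$ with $i\in[1,n]$ and $0\le x<r_i$, and have entries
$$\hat b_{(i,x),(j,y)}=b_{ij}/r_i .$$
These are integers by the definition of an inflation. Let $\widehat D$ be the diagonal matrix with entry $\hat d_i$ at $(i,x)$. Since $\hat d_i\hat b_{(i,x),(j,y)}=d_ib_{ij}$, the matrix $\widehat D\widehat B$ is skew-symmetric. We use the compatible pair
$$\begin{pmatrix}\widehat B\\ I\end{pmatrix},\qquad\begin{pmatrix}0&-\widehat D\\ \widehat D&-\widehat D\widehat B\end{pmatrix},$$
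and put hats on the objects attached to it.

The entries of $\widehat B$ between the indices $(k,0),\dots,(k,r_k-1)$ vanish. By the mutation rule, mutating once at each of them turns $\widehat B$ into the enlargement of $\mu_kB$. Replace each $i_s$ by this block of mutations. During the $s$-th block, all active indices lie over $J_s$. Indices over $i$ and $j$ can be joined during this block only if, in $t_{s-1}$, $i$ and $j$ are joined to each other or are both joined to $i_s$. So every component of an active set lies over a component of $J_s$. Hence the new sequence satisfies the hypothesis of Theorem \ref{special}.

\subsection{Specialization}

Let $Z=X^g$ with $g=e_i$ be a mutable variable of $t_0$. Identify all the lattices along the sequence as in \eqref{mut}. The columns of $t_s$ then become $\B c_j$, where $c_j=e_j$ at $t_0$ and the $c_j$ change by \eqref{cvec}. The expansion of $Z$ in $t_s$ becomes $X^gF_s$, where $F_s$ is a Laurent polynomial in the $Y^\alpha$, $\alpha\in\Z^n$, and $F_0=1$. Let $k=i_s$, and let $c=c_k$ be taken at $t_{s-1}$. Then \eqref{mut} reads
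\begin{equation}\label{Frec}
E_{d_k}(v^{2\pr{c,g}}Y^{c})\,F_s=F_{s-1}\,E_{d_k}(Y^{c}).
\end{equation}
This identity of series in $Y^c$ determines $F_s$ from $F_{s-1}$.

Do the same for the enlarged seed and $\hat g=e_{(i,0)}$, and let $\widehat F_s$ be the polynomial obtained after $s$ blocks. The vectors $\hat c_{(k,x)}$ are not changed by the other mutations of their block. Therefore
\begin{equation}\label{Fhat}
\prod_xE_{\hat d_k}\big(v^{2\pr{\hat c_{(k,x)},\hat g}}\widehat Y^{\hat c_{(k,x)}}\big)\,\widehat F_s
=\widehat F_{s-1}\prod_xE_{\hat d_k}\big(\widehat Y^{\hat c_{(k,x)}}\big).
\end{equation}
By Theorem \ref{special}, $\widehat F_N$ has coefficients in $\Nv$.

Define linear maps by $\pi(e_{(j,x)})=e_j$ and $\lambda(e_{(j,x)})=d_j(2x-r_j+1)$. The form $\hat\omega$ is the pull-back of $\omega$ under $\pi$. So
$$\psi(\widehat Y^{\alpha})=v^{\lambda(\alpha)}Y^{\pi(\alpha)}$$
defines an algebra homomorphism, and it preserves positivity. It remains to prove that $\psi(\widehat F_s)=F_s$.

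Call a vector \emph{uniform} if its coordinate at $(j,x)$ does not depend on $x$. By \eqref{cvec} and induction, at the end of each block we have
\begin{equation}\label{chat}
\pi(\hat c_{(j,x)})=c_j,\qquad \hat c_{(j,x)}=\pm e_{(j,x)}+\sigma_j,
\end{equation}
where the sign and the uniform vector $\sigma_j$ do not depend on $x$. Indeed, the block over $k$ negates the $\hat c_{(k,x)}$. For $j\ne k$, it adds the uniform vector $[b_{kj}/r_k]_+\sum_x\hat c_{(k,x)}$ to each $\hat c_{(j,y)}$.

Put $\lambda'(\alpha)=\lambda(\alpha)+2\pr{\alpha,\hat g}-2\pr{\pi(\alpha),g}$. Then $\lambda'$ agrees with $\lambda$ on $e_{(j,x)}$ for $j\ne i$, and
$$\lambda'(e_{(i,x)})=\lambda(e_{(i,x-1)})\quad(x\ge1),\qquad\lambda'(e_{(i,0)})=\lambda(e_{(i,r_i-1)}).$$
So, for each $j$, both $\lambda$ and $\lambda'$ take each of the values $d_j(2y-r_j+1)$, $0\le y<r_j$, exactly once on the vectors $e_{(j,x)}$. This set of values is symmetric about $0$. In particular, both functionals vanish on uniform vectors. By \eqref{chat}, both take each of the values $d_k(2y-r_k+1)$ exactly once on the vectors $\hat c_{(k,x)}$.

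By \eqref{split}, $\psi$ therefore sends the product on the left of \eqref{Fhat} to $E_{d_k}(v^{2\pr{c,g}}Y^c)$, and the product on the right to $E_{d_k}(Y^c)$. So the $\psi(\widehat F_s)$ satisfy \eqref{Frec}. Hence $F_N=\psi(\widehat F_N)$ has coefficients in $\Nv$, and $Z$ is positive in $t_N$. This proves Theorem \ref{main}. \qed

\end{document}
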